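\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ss}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\bk}{\mathbf k}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title[Sharp rates for boundary layers]{Sharp convergence rates for boundary layers in periodic homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast the solution of a periodic elliptic system in a halfspace, with periodic Dirichlet data, converges to its boundary layer tail. For every irrational normal $n$ and data of class $C^s$, the worst error at distance $t$ from the boundary is $\sup_{\xi\in\Z^d\setminus\{0\}}|\xi|^{-s}e^{-t|P_n\xi|}$, where $P_n$ is the projection onto $n^\perp$, up to constant factors in the error and in $t$ that do not depend on $n$. Consequently, arbitrarily slow convergence occurs for every such system, and we characterize the normals for which it occurs. We also construct a smooth strictly convex domain in which the Dirichlet problem with oscillating coefficients and data homogenizes arbitrarily slowly, for all small values of the period.
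\end{abstract}

\maketitle

\section{Introduction}

This paper belongs to the quantitative theory of boundary layers in periodic homogenization. Upper bounds on convergence rates are known under Diophantine or curvature hypotheses, see \cite{GM1,GM2,AKMP,SZ,Zh}. Lower bounds are much rarer. Those for halfspaces \cite{Pr,Al} concern special operators and very well approximable normals. Our aim is to prove upper and lower bounds that match, for all operators and all irrational normals.

Let $d\ge2$, $m\ge1$, $n\in\Ss^{d-1}$ and $a\in\R$. We study the bounded solution $v=v(y,a)\in\R^m$ of the \emph{boundary layer} problem
\begin{equation}\label{BL}
\begin{cases}
\cL v:=-\partial_{y_\alpha}\big(A^{\alpha\beta}(y)\partial_{y_\beta}v\big)=0, & y\in\Omega_{n,a}:=\{y\in\R^d:\ y\cdot n>a\},\\
v=g(y), & y\in\partial\Omega_{n,a}.
\end{cases}
\end{equation}
Here the $A^{\alpha\beta}$ are real $m\times m$ matrices, and we assume the following throughout.
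\begin{itemize}
\item \textbf{(Periodicity)} $A$ and $g$ are $\Z^d$-periodic.
\item \textbf{(Ellipticity)} There is $c_A>0$ such that $A^{\alpha\beta}(y)\zeta_\beta\cdot\zeta_\alpha\ge c_A\sum_\alpha|\zeta_\alpha|^2$ for all $y\in\R^d$ and $\zeta_1,\dots,\zeta_d\in\R^m$.
\item \textbf{(Regularity)} $A$ is of class $C^\infty$ and $g$ is continuous.
\end{itemize}
We write $P=P_n$ for the orthogonal projection onto $n^\perp$. What is known for smooth $g$ depends on the arithmetic of $n$.

\smallskip
\textbf{Rational directions.} If $n\in\R\Z^d$, then $v$ converges exponentially fast as $y\cdot n\to\infty$, to a constant which may depend on $a$ \cite{AA}.

\smallskip
\textbf{Diophantine directions.} We call $n$ \emph{Diophantine} if for some $\kappa,l>0$
\begin{equation}\label{dio}
|P_n\xi|\ge\kappa|\xi|^{-l}\qquad\text{for all }\xi\in\Z^d\setminus\{0\}.
\end{equation}
Almost every $n$ satisfies \eqref{dio} for each $l>1/(d-1)$, with a suitable $\kappa$. G\'erard-Varet and Masmoudi \cite{GM1} proved that for Diophantine $n$ the solution converges faster than any power of $y\cdot n$ to a constant independent of $a$. Versions that track the dependence on $\kappa$ underlie the homogenization results of \cite{GM2,AKMP,SZ}.

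\smallskip
\textbf{General irrational directions.} Prange \cite{Pr} showed that for every $n\notin\R\Z^d$ the solution converges to a constant $v^\infty$ independent of $a$, the \emph{boundary layer tail}. See also \cite{FZ}, and \cite{Mo} for a recent method of computing the tail. For the Laplacian in the plane, Prange also showed that any given power rate fails for some smooth $g$ if $n$ is not Diophantine. Aleksanyan \cite[Theorem 1.1]{Al} proved that for any prescribed rate one can construct $n$ and a smooth $g$ for which the convergence is slower along a sequence. His theorem concerns scalar equations and requires the structural condition
\begin{equation}\label{struct}
\partial_{y_\alpha}A^{\gamma\alpha}\equiv0\qquad\text{for some }1\le\gamma\le d.
\end{equation}
To our knowledge, it is the strongest lower bound available for variable coefficients.

\medskip
\noindent We use the following notation.

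\smallskip
\begin{tabular}{ll}
$\T^d$ & the torus $\R^d/\Z^d$,\\
$C^s$ & the H\"older space of order $s>0$ (the usual $C^s$ for integer $s$),\\
$\|w\|_t$ & $\sup\{|w(y,a)|:\ y\cdot n-a\ge t\}$,\\
$\partial_n$ & the derivative $n\cdot\nabla_y$.
\end{tabular}

\smallskip\noindent
Repeated Greek indices are summed, and $\xi$ always denotes a non-zero element of $\Z^d$. Positive constants $c,C$ may change from line to line. Unless we say otherwise, they depend only on $A$ and on the orders of smoothness involved.

\subsection{Main results}
For $s>0$ and $t\ge0$ set
\[
\rho_{n,s}(t):=\sup_{\xi\in\Z^d\setminus\{0\}}|\xi|^{-s}e^{-t|P_n\xi|}.
\]
This function does not involve $A$. It decreases to $0$ when $n$ is irrational.

\begin{theorem}\label{T-rate}
For each $s>0$ there is $C=C(A,s)\ge1$ such that for every irrational $n$, every $a\in\R$ and every $y\in\Omega_{n,a}$ one has, with $t=y\cdot n-a$,
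\begin{equation}\label{rate}
C^{-1}\rho_{n,s}(Ct)\ \le\sup_{\|g\|_{C^s(\T^d)}\le1}|v(y,a)-v^\infty|\ \le\ C\rho_{n,s}(t/C).
\end{equation}
\end{theorem}

No derivatives are lost in \eqref{rate}. In particular, the distance needed to reach a given accuracy is, up to constants, the same for every system as for the Laplacian. We next turn to a single smooth datum.

\begin{definition}
A \emph{modulus of continuity} is a continuous, strictly decreasing function $\omega:[0,\infty)\to(0,\infty)$ which tends to $0$ at infinity. It is \emph{doubling} if $\omega(t)/\omega(2t)$ is bounded. We let $\cN_\omega$ be the set of irrational $n\in\Ss^{d-1}$ such that
\[
\inf_{\xi\in\Z^d\setminus\{0\}}|\xi|^s\,\omega\big(1/|P_n\xi|\big)=0\qquad\text{for every }s>0.
\]
\end{definition}

\begin{theorem}\label{T-slow}
Let $\omega$ be a modulus of continuity. Then $\cN_\omega$ is a dense $G_\delta$ subset of $\Ss^{d-1}$, and the following hold for every $A$.
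\begin{itemize}
\item[\normalfont a)] If $n\in\cN_\omega$, there are $g\in C^\infty(\T^d;\R^m)$ and $\lambda_k\nearrow\infty$ such that
\[
|v(y'+\lambda_kn,0)-v^\infty|\ge\omega(\lambda_k)\qquad\text{for all $k$ and all $y'\perp n$ with }|y'|\le\lambda_k/100.
\]
\item[\normalfont b)] If $\omega$ is doubling and $n\notin\cN_\omega$ is irrational, then $\|v-v^\infty\|_t=O(\omega(t)^p)$ for every smooth $g$ and every $p>0$.
\end{itemize}
\end{theorem}

Part a) contains \cite[Theorem 1.1]{Al}. It removes \eqref{struct}, covers systems, and applies to an explicit generic set of normals that is independent of $A$. By part b), this set cannot be enlarged when $\omega$ is doubling.

\begin{cor}\label{C-main}
Let $n$ be irrational.
\begin{itemize}
\item[\normalfont(i)] For $t\ge1$ the supremum in \eqref{rate} is at least $ct^{-s(d-1)}$. Under \eqref{dio} it is at most $C_{\kappa,l}\,t^{-s/l}$. Hence it is of exact order $t^{-s(d-1)}$ if \eqref{dio} holds with $l=1/(d-1)$, and it equals $t^{-s(d-1)+o(1)}$ for almost every $n$.
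\item[\normalfont(ii)] If $n$ is not Diophantine, there is a smooth $g$ with $\limsup_{t\to\infty}t^p|v(tn,0)-v^\infty|=\infty$ for all $p>0$.
\item[\normalfont(iii)] There is a sequence $t_k\to\infty$, depending only on $n$, such that $\|v-v^\infty\|_{t_k}=O(t_k^{-p})$ for every $A$, every smooth $g$ and every $p>0$.
\end{itemize}
\end{cor}

So for every system the Diophantine condition is necessary and sufficient for all smooth data to have a power rate. By (iii), slow convergence in a halfspace can only occur along a sequence.

Our last result concerns the problem
\begin{equation}\label{Dir}
-\nabla\cdot A(x/\e)\nabla u_\e=0\ \text{ in }D\qquad\text{and}\qquad u_\e=g(x/\e)\ \text{ on }\partial D,
\end{equation}
where $D$ is a smooth bounded domain whose inner unit normal $n(y)$ is irrational for almost every $y\in\partial D$. Write $g^\infty(n)$ for the tail in the direction $n$, and let $K_0$ be the Poisson kernel of the homogenized operator in $D$. The homogenized solution is
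\[
u_0(x)=\int_{\partial D}K_0(x,y)\,g^\infty(n(y))\,d\sigma(y).
\]
It is known that $u_\e\to u_0$ in $L^2$ at a power rate if $D$ is uniformly convex \cite{GM2,AKMP,SZ} or of finite type \cite{Zh}. For non-oscillating coefficients, \cite[Theorem 1.3]{Al} gives arbitrarily slow convergence along a sequence $\e_k$, in a convex domain with a flat face. The case of oscillating coefficients is left open in \cite[Section 5.3]{Al}. We show that one flat point is enough, and that no subsequence is needed.

\begin{theorem}\label{T-dom}
For every $A$ and every modulus of continuity $\omega$ there are a bounded convex $C^\infty$ domain $D$, whose Gaussian curvature is positive except at one point, a ball $D'\Subset D$, and a real trigonometric polynomial $g$ such that
\begin{itemize}
\item[\normalfont a)] $|u_\e(x)-u_0(x)|\ge\omega(1/\e)$ for all $x\in D'$ and all sufficiently small $\e>0$;
\item[\normalfont b)] $u_\e\to u_0$ locally uniformly in $D$.
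\end{itemize}
If $m=1$, then $D'$ may be any compact subset of $D$.
\end{theorem}

The proof in \cite{Al} rests on Prange's expansion of the Poisson kernel. That expansion has an error $t^{-\kappa}$ with small $\kappa$, and it contains a weight which \eqref{struct} keeps away from zero. We use no such expansion. Our lower bounds come from data for which \eqref{BL} has an exact exponentially decaying solution. For the upper bound we decompose $v(y,a)$ into frequency bands in the variable $a$, and show that each band decays exponentially at its own rate.

\section{Preliminaries}

We rely on the following estimates of Avellaneda and Lin \cite{AL}; see also \cite{Sh}. For the halfspace statement see \cite[Section 2.2]{GM2} or \cite[Section 3.1]{FZ}.

\begin{theorem}\label{T-AL}
\begin{itemize}
\item[\normalfont(i)] If $\cL w=0$ in $B(y,r)$, where $r>0$, then $|\nabla w(y)|\le Cr^{-1}\sup_{B(y,r)}|w|$.
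\item[\normalfont(ii)] For bounded continuous $f$ on $\partial\Omega_{n,a}$ there is a unique bounded solution of $\cL w=0$ in $\Omega_{n,a}$ with boundary values $f$. It is given by a Poisson kernel satisfying $|K(y,z)|\le C(y\cdot n-a)|y-z|^{-d}$, with $C$ independent of $n$ and $a$. In particular $\|w\|_\infty\le C\|f\|_\infty$.
\item[\normalfont(iii)] In a bounded smooth domain $D$, the Poisson kernel of $-\nabla\cdot A(x/\e)\nabla$ satisfies $|K_\e(x,z)|\le C_D\operatorname{dist}(x,\partial D)|x-z|^{-d}$, uniformly in $\e$.
\end{itemize}
\end{theorem}

By (ii) and approximation, the tail exists for every continuous $g$, and $|v^\infty|\le C\|g\|_\infty$. Uniqueness gives
\begin{equation}\label{cov}
v(y+z,a+z\cdot n)=v(y,a),\qquad z\in\Z^d.
\end{equation}
For an integer $l\ge2$ and $N\ge1$ put $\|f\|_{l,N}:=\|f(\cdot/N)\|_{C^{l,1/2}}$. The derivatives of $A(\cdot/N)$ are bounded uniformly in $N$. Hence the local Schauder estimates and (ii) give, for $w$ and $f$ as in (ii),
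\begin{equation}\label{sch}
\|w\|_{l,N}\le C_l\|f\|_{l,N}.
\end{equation}

Let $A^*$ denote the coefficients of the adjoint operator. The correctors $\chi^\beta$ are the periodic, mean zero, matrix-valued solutions of $\cL\chi^\beta=\partial_\alpha A^{\alpha\beta}$. The homogenized coefficients
\[
A^{0,\alpha\beta}=\int_{\T^d}\big(A^{\alpha\beta}+A^{\alpha\gamma}\partial_\gamma\chi^\beta\big)dy
\]
are elliptic, and $(A^*)^0=(A^0)^*$.

We also need two facts from the geometry of numbers. For irrational $n$ and $N\ge1$ set
\[
\delta(N):=\min\{|P\xi|:\ 0<|\xi|\le N\}\in(0,1].
\]

\begin{lem}\label{L-lat}
\begin{itemize}
\item[\normalfont(i)] For each $\lambda\ge1$ there is $\xi$ with $|P\xi|\le1/\lambda$ and $|\xi|\le C_d\lambda^{d-1}$.
\item[\normalfont(ii)] For each $N\ge1$ and $x\in\R^d$ there is $z\in\Z^d$ with $|n\cdot(x-z)|\le d/(2N)$ and $|x-z|\le d/\delta(N)$.
\end{itemize}
\end{lem}

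\begin{proof}
Part (i) is Minkowski's theorem for a cylinder with axis $n$. For (ii) let $\delta=\delta(N)$ and $S=N\,n\otimes n+\delta P$. If $|\xi|\le N$, then $|S^{-1}\xi|\ge|P\xi|/\delta\ge1$. If $|\xi|>N$, then $|S^{-1}\xi|\ge|\xi|/N>1$. So the lattice $S^{-1}\Z^d$, which is dual to $S\Z^d$, has no non-zero vector shorter than $1$. By the transference theorem of \cite{Ba}, the covering radius of a lattice times the length of the shortest non-zero dual vector is at most $d/2$. Hence $|S(x-z)|\le d/2$ for some $z\in\Z^d$, which gives both bounds.
\end{proof}

\section{Exact modes and the lower bound}

Floquet solutions with complex quasimomentum are classical \cite{Ku}, and so is the appearance of $A^0$ in their expansion at the origin \cite{CV}. What matters here is that a suitable Floquet solution agrees with a \emph{periodic} function on $\partial\Omega_{n,a}$.

\begin{lem}\label{L-mode}
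There is $\eta_0\in(0,1)$, depending only on $A$, with the following property. If $n\in\Ss^{d-1}$, $\eta\perp n$ and $0<|\eta|\le\eta_0$, there are $\mu\in\C$, a unit vector $\be\in\C^m$ and $\phi\in C^\infty(\T^d;\C^m)$ such that
\[
\cL\big(e^{i\eta\cdot y-\mu\,y\cdot n}\phi(y)\big)=0\ \text{ in }\R^d,
\]
and
\[
c|\eta|\le\re\mu\le C|\eta|,\qquad\|\phi-\be\|_\infty\le\tfrac14,\qquad\|\phi\|_{C^l}\le C_l\quad(l\ge1).
\]
\end{lem}

\begin{proof}
For $\bk\in\C^d$ let $\cL(\bk)=-(\partial_\alpha+i\bk_\alpha)A^{\alpha\beta}(\partial_\beta+i\bk_\beta)$, acting on periodic functions, and let $\Pi$ be the operator that subtracts the mean. The operator $\Pi\cL(\bk)$ depends polynomially on $\bk$. At $\bk=0$ it is an isomorphism between the mean zero subspaces of $H^1$ and $H^{-1}$. So for small $\bk$ there is a unique mean zero matrix function $X(\bk)$ with $\Pi\cL(\bk)(I+X(\bk))=0$, and it is holomorphic in $\bk$. Expanding in $\bk$ and using elliptic regularity, we get
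\[
X(\bk)=i\bk_\beta\chi^\beta+O(|\bk|^2)\ \text{ in }H^1,\qquad\|X(\bk)\|_{C^l}\le C_l|\bk|.
\]
The function $\cL(\bk)(I+X(\bk))$ is a constant matrix $Q(\bk)$. Taking its mean,
\[
Q(\bk)=-i\bk_\alpha\int_{\T^d}A^{\alpha\beta}(\partial_\beta+i\bk_\beta)(I+X(\bk))\,dy=A^{0,\alpha\beta}\bk_\alpha\bk_\beta+O(|\bk|^3).
\]

Put $\nu=\eta/|\eta|$ and $p(\zeta)=\det\big(A^{0,\alpha\beta}(\nu+\zeta n)_\alpha(\nu+\zeta n)_\beta\big)$. By ellipticity, $p$ is a real polynomial of degree $2m$ without real roots. So it has $m$ roots in the upper half-plane. The set of orthonormal pairs $(n,\nu)$ is compact. Therefore there is a fixed closed rectangle $\mathcal R\subset\{\operatorname{Im}\zeta>0\}$ which contains these roots in its interior, and on whose boundary $|p|\ge c$. For $\bk=|\eta|(\nu+\zeta n)$ we have
\[
\det\big(|\eta|^{-2}Q(\bk)\big)=p(\zeta)+O(|\eta|),\qquad\zeta\in\mathcal R.
\]
If $\eta_0$ is small, Rouch\'e's theorem gives $\zeta\in\mathcal R$ with $\det Q(\bk)=0$. Take a unit vector $\be\in\ker Q(\bk)$, and set $\phi=(I+X(\bk))\be$ and $\mu=-i|\eta|\zeta$. Then $\cL(e^{i\bk\cdot y}\phi)=e^{i\bk\cdot y}Q(\bk)\be=0$, and the bounds follow after decreasing $\eta_0$.
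\end{proof}

Let $n$ be irrational and $2\pi|P\xi|\le\eta_0$. Apply the lemma with $\eta=2\pi P\xi$, and denote the resulting objects by $\mu_\xi,\be_\xi,\phi_\xi$. Define the periodic function
\[
g_\xi(y):=e^{2\pi i\xi\cdot y}\phi_\xi(y),\qquad\text{so that}\qquad\|g_\xi\|_{C^s}\le C|\xi|^s.
\]
On $\partial\Omega_{n,a}$ we have $\xi\cdot y=P\xi\cdot y+a\,\xi\cdot n$. Hence the solution of \eqref{BL} with data $g_\xi$ is exactly
\begin{equation}\label{mode}
v_\xi(y,a)=e^{2\pi ia\,\xi\cdot n}\,e^{2\pi iP\xi\cdot y}\,e^{-\mu_\xi(y\cdot n-a)}\,\phi_\xi(y),
\end{equation}
and its tail is $0$.

\begin{proof}[Proof of the lower bound in Theorem \ref{T-rate}]
Let $E$ be the supremum in \eqref{rate}. If $2\pi|P\xi|\le\eta_0$, then $|v_\xi(y,a)|\ge\frac34e^{-Ct|P\xi|}$. Since $A$ is real, we may use the real or the imaginary part of $g_\xi$ as data. This gives
\[
E\ge c|\xi|^{-s}e^{-Ct|P\xi|}.
\]
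By Lemma \ref{L-lat}(i) there is $\xi_0$ with $2\pi|P\xi_0|\le\eta_0$ and $|\xi_0|\le C$. If $2\pi|P\xi|>\eta_0$, then $|\xi|^{-s}e^{-Ct|P\xi|}\le e^{-Ct|P\xi_0|}\le CE$. Taking the supremum over all $\xi$ completes the proof.
\end{proof}

\section{The upper bound}

Throughout this section $n$ is irrational, and no constant depends on it. We first control the dependence of $v$ on the position of the boundary.

\begin{lem}\label{L-reg}
If $g$ is smooth, then $v$ is smooth on $\{y\cdot n\ge a\}$, and for all $k\ge0$ and $N\ge1$
\[
\|\partial_a^kv\|_0\le C_kN^k\|g\|_{k+2,N}.
\]
\end{lem}

\begin{proof}
\textbf{Step 1. Smoothness.} Let $C_b^\infty$ be the Fr\'echet space of functions with all derivatives bounded. Given $f(\cdot,a)\in C_b^\infty(n^\perp)$, let $w(\cdot,a)$ be the bounded solution in $\Omega_{n,a}$ with $w(x+an,a)=f(x,a)$ for $x\in n^\perp$. Put $W(y,a)=w(y+an,a)$ for $y\in\overline{\Omega_{n,0}}$. We claim that if $a\mapsto f(\cdot,a)$ is a $C^k$ map into $C_b^\infty$, then so is $a\mapsto W(\cdot,a)$.

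For $b<a$, the difference $w(\cdot,a)-w(\cdot,b)$ is a bounded solution in $\Omega_{n,a}$. By Taylor's formula and \eqref{sch}, its value at $x+an$ is
\[
f(x,a)-f(x,b)-(a-b)\,\partial_nW(x,b)+O\big((a-b)^2\big),
\]
where the error is estimated in every $C^l(n^\perp)$, locally uniformly in $a$ and $b$. Together with \eqref{sch}, this proves the claim for $k=0$. If $f$ is $C^1$ in $a$, we divide by $a-b$. We find that $\partial_aw$ exists and is the solution with data $f_1=\partial_af-\partial_nW|_{n^\perp}$. Thus $\partial_aW=W_1+\partial_nW$, where $W_1$ corresponds to $f_1$. The claim now follows by induction on $k$.

We apply it to $f(x,a)=g(x+an)$. It shows that $v$ is smooth and that each $\partial_a^kv(\cdot,a)$ is a bounded solution in $\Omega_{n,a}$.

\smallskip
\textbf{Step 2. The estimate.} Differentiating $v(x+an,a)=g(x+an)$ in $a$ gives
\[
\partial_a^kv=\partial_n^kg-\sum_{i<k}\binom ki\partial_n^{k-i}\partial_a^iv\qquad\text{on }\partial\Omega_{n,a}.
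\]
By \eqref{sch} and induction on $k$, we get $\|\partial_a^kv(\cdot,a)\|_{l,N}\le C_{k,l}N^k\|g\|_{k+l,N}$ for all $l\ge2$.
\end{proof}

By a \emph{layer} we mean a bounded continuous function $w(y,a)$ on a set $\{y\cdot n-a\ge t_0\}$ which solves $\cL w(\cdot,a)=0$ and satisfies \eqref{cov}. We call $y\cdot n-a$ the \emph{level} of $(y,a)$. The next lemma is a quantitative form of the argument by almost tangential lattice translations, which gives the existence of tails in \cite{CK,Fe,FZ}.

\begin{lem}\label{L-step}
Let $w$ be a layer such that $\partial_aw$ is bounded and continuous. Then there is a constant vector $w^\infty$ with $\|w-w^\infty\|_t\to0$ as $t\to\infty$. Moreover, for all $t\ge t_0$, $T\ge d$ and $N\ge1$,
\begin{equation}\label{step}
\|w-w^\infty\|_{t+T}\le C_0\left(\frac{\|w\|_t}{T\delta(N)}+\frac{\|\partial_aw\|_t}{N}\right),
\end{equation}
where $C_0\ge d$ depends only on $A$.
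\end{lem}

\begin{proof}
Let $B$ denote the bracket in \eqref{step}, and let $(y,a)$ and $(y',a')$ have level $t+T$. Choose $z$ by Lemma \ref{L-lat}(ii) for $x=y'-y$. Put $y''=y'-z$ and $b=n\cdot(x-z)$. By \eqref{cov},
\[
w(y',a')=w(y'',a+b),\qquad|y''-y|\le d/\delta(N),\qquad|b|\le d/(2N).
\]
The segments from $(y,a)$ to $(y'',a)$ and from $(y'',a)$ to $(y'',a+b)$ stay at levels at least $t+T/2$. There $|\nabla_yw|\le C\|w\|_t/T$ by Theorem \ref{T-AL}(i). Hence $|w(y,a)-w(y',a')|\le CB$.

Fix one value $w_*$ of $w$ at level $t+T$. Theorem \ref{T-AL}(ii), applied to $w(\cdot,a)-w_*$ in $\Omega_{n,a+t+T}$ for each $a$, gives $\|w-w_*\|_{t+T}\le CB$. We can make $B$ arbitrarily small by choosing first $N$ and then $T$ large. So $w$ has a uniform limit $w^\infty$. It satisfies $|w^\infty-w_*|\le CB$, and \eqref{step} follows.
\end{proof}

If $w$ has frequencies at most $N$ in the variable $a$, then $\partial_a$ costs a factor $N$, and \eqref{step} becomes a contraction over a distance of order $1/\delta(CN)$. The proof below makes this precise.

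\begin{proof}[Proof of the upper bound in Theorem \ref{T-rate}]
By mollification we may assume that $g$ is smooth, with $\|g\|_{C^s}\le1$. Put $u=v-v^\infty$ and $k_0=\lfloor s\rfloor+1$. By Lemmas \ref{L-reg} and \ref{L-step}, $\|u\|_{t'}\to0$ as $t'\to\infty$. Since $\|u\|_0\le C$ and $\rho_{n,s}(t)\ge e^{-t}$, it is enough to treat $t\ge40k_0$. Fix such a $t$ and let $M=\lfloor t/20\rfloor$, so that $M\ge k_0$.

\smallskip
\textbf{Step 1. Decomposition in $a$.} We use a cut-off of Ehrenpreis type \cite[Chapter 1]{Ho}. Convolve the indicator of $[-2M-1,2M+1]$ with $2M$ copies of $\frac12\mathbf 1_{[-1,1]}$ and with a mollifier supported in $[-\frac12,\frac12]$. The derivative of $\frac12\mathbf 1_{[-1,1]}$ is a measure of total variation $1$. So the resulting smooth function $\Theta$ satisfies
\[
\Theta(0)=1,\qquad\operatorname{supp}\Theta\subset[-t/4,t/4],\qquad\|\Theta^{(k)}\|_\infty\le1\quad(0\le k\le2M).
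\]
Let $\psi_0$ be an even Schwartz function whose Fourier transform $\int\psi_0(b)e^{-ib\tau}db$ equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. For $j\ge1$ put $\psi_j(b)=2^j\psi_0(2^jb)-2^{j-1}\psi_0(2^{j-1}b)$. At levels at least $t/2$ define
\[
u_j(y,a)=\int_\R\psi_j(b)\,\Theta(b)\,u(y,a-b)\,db,\qquad j\ge0.
\]
Then $u=\sum_ju_j$ pointwise. Each $\partial_a^ku_j$ is obtained by putting $k$ derivatives on $\psi_j\Theta$. It is therefore a layer, and its limit at infinity is $0$.

\smallskip
\textbf{Step 2. Size of the pieces.} We claim that
\begin{equation}\label{pieces}
\|\partial_a^ku_j\|_{t/2}\le C\,2^{-js}\,2^{(j+1)k},\qquad j\ge0,\quad0\le k\le M,
\end{equation}
with $C$ independent of $j$, $k$ and $t$. Fix $(y,a)$ of level at least $t/2$. For $0\le l\le M$ set $f_l(b)=\Theta^{(l)}(b)u(y,a-b)$. We first show that
\begin{equation}\label{zyg}
\|\psi_j*f_l\|_\infty\le C2^{-js}.
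\end{equation}
This is clear for $j=0$. For $j\ge1$, take a Littlewood--Paley decomposition $g=\sum_{p\ge0}g_p$ on $\T^d$. It satisfies $\|g_p\|_{k+2,2^p}\le C_k2^{-ps}$ for all $k$. Let $f_l=\sum_pf_{l,p}$ be the corresponding decomposition of $f_l$, which converges uniformly. Since $l+k_0\le2M$, Lemma \ref{L-reg} with $N=2^p$ gives
\[
\|f_{l,p}\|_\infty\le C2^{-ps},\qquad\|f_{l,p}^{(k_0)}\|_\infty\le C2^{p(k_0-s)}.
\]
All moments of $\psi_j$ vanish, so $\|\psi_j*f_{l,p}\|_\infty\le C2^{-ps}\min\{1,2^{(p-j)k_0}\}$. As $0<s<k_0$, summing over $p$ proves \eqref{zyg}.

The spectrum of $\psi_j*f_l$ lies in $[-2^j,2^j]$. By Leibniz's rule and Bernstein's inequality,
\[
|\partial_a^ku_j(y,a)|\le\sum_{i=0}^k\binom ki\big|(\psi_j*f_{k-i})^{(i)}(0)\big|\le C2^{-js}(1+2^j)^k,
\]
and \eqref{pieces} follows.

\smallskip
\textbf{Step 3. Decay of each piece.} Put $N_j=2eC_0\,2^{j+1}$ and $T_j=2eC_0/\delta(N_j)$. Note that $T_j\ge2ed>10$. Applied to $\partial_a^ku_j$, inequality \eqref{step} reads
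\[
\|\partial_a^ku_j\|_{t'+T_j}\le\frac1{2e}\Big(\|\partial_a^ku_j\|_{t'}+2^{-(j+1)}\|\partial_a^{k+1}u_j\|_{t'}\Big),\qquad t'\ge t/2.
\]
Starting from \eqref{pieces}, induction on $l$ yields, with the same constant $C$,
\[
\|\partial_a^ku_j\|_{t/2+lT_j}\le C\,2^{-js}\,2^{(j+1)k}e^{-l},\qquad k+l\le M.
\]
We take $k=0$ and $l=\lfloor t/(2T_j)\rfloor\le M$. With $c_0=1/(8eC_0)$ and $x_j=c_0t\,\delta(N_j)$ this gives
\[
\|u_j\|_t\le C2^{-js}e^{-2x_j}.
\]

\smallskip
\textbf{Step 4. Summation.} We have $\delta(N_j)=|P\xi|$ for some $\xi$ with $|\xi|\le C2^j$. Hence $2^{-js}e^{-x_j}\le C\rho_{n,s}(c_0t)$ for every $j$. For an integer $q\ge0$ let $J_q=\{j:\ q\le x_j<q+1\}$. If $J_q$ is not empty and $j_q$ is its least element, then
\[
\sum_{j\in J_q}2^{-js}e^{-2x_j}\le C2^{-j_qs}e^{-2q}\le Ce^{-q}\,2^{-j_qs}e^{-x_{j_q}}\le Ce^{-q}\rho_{n,s}(c_0t).
\]
Summing over $q$ we obtain $\|u\|_t\le C\rho_{n,s}(c_0t)$. The proof is complete.
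\end{proof}

\section{Slow convergence for smooth data}

As in \cite{Pr,Al}, the slowly converging datum is a lacunary series. We build it from the functions $g_\xi$ in place of exponentials.

\begin{proof}[Proof of Theorem \ref{T-slow}]
Put $\omega(\infty)=0$. For each $k\ge1$, the set of $n$ such that $|\xi|^k\omega(1/|P_n\xi|)<1/k$ for some $\xi$ is open and contains all rational directions. The set $\cN_\omega$ is the intersection of these sets with the countably many rational directions removed. By Baire's theorem it is a dense $G_\delta$.

\smallskip
\textbf{Part a).} Let $n\in\cN_\omega$ and $k\ge1$. There is a sequence of vectors $\xi$ along which $|\xi|^k\omega(1/|P\xi|)\to0$. Then $|P\xi|\to0$, and so $|\xi|\to\infty$. We may assume that $|\xi|\le C_d|P\xi|^{1-d}$. Otherwise we replace $\xi$ by the vector given by Lemma \ref{L-lat}(i) for $\lambda=1/|P\xi|$, which increases neither $|\xi|$ nor $|P\xi|$.

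We choose $\xi_k$ inductively, far along the $k$-th of these sequences. Writing $\lambda_k=1/|P\xi_k|$ and $b_k=|\xi_k|^{-k}$, we require that $|\xi_k|\ge2$, $\lambda_k\ge\max\{2\pi/\eta_0,2\lambda_{k-1}\}$, and
\begin{equation}\label{lac}
b_k\ge k\,\omega(\lambda_k),\qquad b_k\le\frac{b_{k-1}}{k+1},\qquad\sum_{j<k}b_j\,e^{-\lambda_k\re\mu_{\xi_j}}\le\frac{b_k}k.
\end{equation}
The last condition can be met because $b_k\ge(C_d\lambda_k^{d-1})^{-k}$, while its left side decays exponentially in $\lambda_k$. Choose $\theta_k\in\{1,i\}$ so that
\[
\big|\re\big(\theta_ke^{-\mu_{\xi_k}\lambda_k}\be_{\xi_k}\big)\big|\ge2^{-1/2}e^{-\lambda_k\re\mu_{\xi_k}},
\]
and set $g=\sum_kb_k\re(\theta_kg_{\xi_k})$. This function is smooth, since $\sum_k|\xi_k|^{s-k}<\infty$ for all $s$. The solution is $v=\sum_kb_k\re(\theta_kv_{\xi_k})$, and $v^\infty=0$.

Let $y'\perp n$ with $|y'|\le\lambda_k/100$. Then $|e^{2\pi iP\xi_k\cdot y'}-1|\le2\pi/100$. Also $\|\phi_{\xi_k}-\be_{\xi_k}\|_\infty\le\frac14$ and $\lambda_k\re\mu_{\xi_k}\le C$. By \eqref{mode}, the $k$-th term of the series for $v(y'+\lambda_kn,0)$ has length at least $\frac13e^{-C}b_k$. By \eqref{lac}, all the other terms together contribute $O(b_k/k)$. So for large $k$
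\[
|v(y'+\lambda_kn,0)|\ge cb_k\ge ck\,\omega(\lambda_k)\ge\omega(\lambda_k).
\]
It remains to discard finitely many of the $\lambda_k$.

\smallskip
\textbf{Part b).} Here constants may depend on $n$, $\omega$ and $p$. There is $s>0$ with $|\xi|^{-s}\le C\omega(1/|P\xi|)$ for all $\xi$. Since $\omega$ is doubling, there is $q>0$ with $\omega(\lambda)\le C(1+t/\lambda)^q\omega(t)$ for all $\lambda,t>0$. Hence
\[
|\xi|^{-ps}e^{-ct|P\xi|}\le C\omega(t)^p(1+t|P\xi|)^{pq}e^{-ct|P\xi|}\le C\omega(t)^p.
\]
Now apply Theorem \ref{T-rate} with $ps$ in place of $s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-main}]
(i) Lemma \ref{L-lat}(i) with $\lambda=t$ gives $\rho_{n,s}(Ct)\ge ct^{-s(d-1)}$. Under \eqref{dio} we have $|\xi|^{-s}\le(|P\xi|/\kappa)^{s/l}$, and so $\rho_{n,s}(t)\le C(\kappa t)^{-s/l}$.

(ii) Put $\lambda_0=1$. Since $n$ is irrational and not Diophantine, we can choose $\xi_k$ with $|\xi_k|\ge2$ such that $\lambda_k=1/|P\xi_k|\ge\max\{|\xi_k|^{k^2},\lambda_{k-1}^2\}$. Let $\omega$ be a modulus of continuity with $\omega(1)=1$ which is proportional to $t^{-1/k}$ on each $[\lambda_{k-1},\lambda_k]$. Then $\omega(t)=t^{-o(1)}$, and $\omega(\lambda_k)\le\lambda_k^{-1/(2k)}\le|\xi_k|^{-k/2}$. Thus $n\in\cN_\omega$, and Theorem \ref{T-slow} a) applies.

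(iii) The step function $\delta$ is positive and tends to $0$, so it has jumps at points $N_k\to\infty$. Let $\xi$ minimize $|P\xi|$ over $0<|\xi|<N_k$. There is $\xi'$ with $|\xi'|=N_k$ and $|P\xi'|<|P\xi|$. These two integer vectors cannot be parallel, so
\[
1\le|\xi\wedge\xi'|\le|P\xi|\,|\xi'|+|\xi|\,|P\xi'|\le2N_k|P\xi|.
\]
With $t_k=N_k^2$ we get $\rho_{n,s}(ct_k)\le\max\{N_k^{-s},e^{-cN_k/2}\}=O(t_k^{-s/2})$ for every $s$.
\end{proof}

\begin{remark}\normalfont
It is asked in \cite[Remark 1.2]{Al} whether $g$ and $\lambda_k$ can be chosen independently of $a$. The function $V_t(y)=v(y,y\cdot n-t)-v^\infty$ is continuous and periodic, and each hyperplane orthogonal to $n$ is dense in $\T^d$. Hence $\sup_{y\cdot n=a+t}|v(y,a)-v^\infty|$ does not depend on $a$, and for this supremum the answer is yes. For the pointwise bound on tangential balls of radius $R>\sqrt d$, the answer is no when $m=1$. Indeed, by the maximum principle $V_t$ cannot have a strict sign, so it vanishes at some $y$ with $|y|\le\sqrt d$. The bound at distance $t$ then fails for $a=y\cdot n-t$.
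\end{remark}

\section{Application to boundary value homogenization}

Here we prove Theorem \ref{T-dom}. We first express $u_\e$ through its values slightly inside $D$. As in \cite{GM2,AKMP}, we compare these values with the solution in the tangent halfspace. The uniformity in $n$ of Theorem \ref{T-rate} then shows that the curved part of $\partial D$ contributes only a power of $\e$. In this section constants may also depend on $D$, on $g$, and on the compact set $E$ below.

\subsection{Preliminary results}
Let $D$ be a bounded convex $C^\infty$ domain, let $g$ be smooth, and write $d_x=\operatorname{dist}(x,\partial D)$. By Theorem \ref{T-AL}, $|u_\e|\le C$ and $|\nabla u_\e(x)|\le C/d_x$. Let $\cL^0$ be the homogenized operator and $\cL^{0*}$ its adjoint. For $y\in\partial D$ put $\mathcal B(y)=(A^*)^{0,\alpha\beta}n_\alpha(y)n_\beta(y)$. If $\bar u$ and $Z$ are smooth in $\overline D$, with $\cL^0\bar u=0$ and $Z|_{\partial D}=0$, Green's formula reads
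\begin{equation}\label{green}
\int_D\bar u\cdot\cL^{0*}Z\,dx=\int_{\partial D}\bar u\cdot\mathcal B\,\partial_nZ\,d\sigma.
\end{equation}

Fix a smooth function $\theta$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Then $\varphi(\tau)=(\tau\theta(\tau))''$ is supported in $[1,2]$ and has integral $1$. For small $\e$ set $h=\e^{2/3}$ and
\[
U_\e(y)=\int_1^2\varphi(\tau)\,u_\e\big(y+\tau h\,n(y)\big)\,d\tau,\qquad y\in\partial D.
\]

\begin{prop}\label{P-dom}
Let $E\subset D$ be compact and $\gamma_0=1/(3d+6)$. For small $\e$ we have
\begin{equation}\label{int}
\Big|u_\e(x)-\int_{\partial D}K_0(x,y)U_\e(y)\,d\sigma(y)\Big|\le C\e^{\gamma_0},\qquad x\in E,
\end{equation}
and, whenever $n(y)$ is irrational,
\begin{equation}\label{bdry}
|U_\e(y)-g^\infty(n(y))|\le C\e^{1/6}+C\rho_{n(y),2}\big(c\e^{-1/3}\big).
\end{equation}
In particular, if $n(y)$ is irrational almost everywhere, then $u_\e\to u_0$ locally uniformly.
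\end{prop}

\begin{proof}
\textbf{Step 1. A weak error estimate.} Let $\chi^{*,\beta}$ be the correctors of $A^*$. There are smooth periodic flux correctors $b^{\gamma\alpha\beta}=-b^{\alpha\gamma\beta}$ with
\[
A^{*,\alpha\beta}+A^{*,\alpha\gamma}\partial_\gamma\chi^{*,\beta}-(A^*)^{0,\alpha\beta}=\partial_\gamma b^{\gamma\alpha\beta},
\]
see \cite{Sh}. For $\Psi\in C_c^\infty(D;\R^m)$, test \eqref{Dir} with $\Psi+\e\chi^{*,\beta}(x/\e)\partial_\beta\Psi$ and integrate by parts in the term containing $b$. By antisymmetry the second derivatives of $u_\e$ cancel, and we obtain
\begin{equation}\label{weak}
\Big|\int_Du_\e\cdot\cL^{0*}\Psi\,dx\Big|\le C\e\int_D|\nabla u_\e|\,|\nabla^2\Psi|\,dx.
\end{equation}

\textbf{Step 2. Proof of \eqref{int}.} Let $F$ be a standard mollifier of radius $r=\e^{\gamma_0}$, centred at a point $x_0\in E$ and multiplied by a unit vector of $\R^m$. Let $Z$ solve $\cL^{0*}Z=F$ with $Z|_{\partial D}=0$. By Schauder's estimate, $\|Z\|_{C^2(\overline D)}\le C\Lambda$, where $\Lambda=r^{-d-1}$.

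Take $\Psi=\theta(d_x/h)Z$. Outside the strip $\{h<d_x<2h\}$ we have $\cL^{0*}\Psi=F$ and $|\nabla^2\Psi|\le C\Lambda$, and $\Psi=0$ for $d_x\le h$. In the strip we write $x=y+\tau hn(y)$. There $Z(x)=\tau h\,\partial_nZ(y)+O(\Lambda h^2)$ and $\partial_\alpha Z(x)=n_\alpha\partial_nZ(y)+O(\Lambda h)$. Since $\varphi=\tau\theta''+2\theta'$, it follows that
\[
\cL^{0*}\Psi=-h^{-1}\varphi(\tau)\,\mathcal B(y)\partial_nZ(y)+O(\Lambda),\qquad|\nabla^2\Psi|\le C\Lambda/h,
\]
while $dx=(1+O(h))\,h\,d\tau\,d\sigma(y)$. The right side of \eqref{weak} is therefore at most $C\Lambda\e/h$, and
\[
\int_Du_\e\cdot F\,dx=\int_{\partial D}U_\e\cdot\mathcal B\,\partial_nZ\,d\sigma+O\big(\Lambda(h+\e/h)\big).
\]
By \eqref{green}, the boundary integral equals $\int_D\bar u_\e\cdot F$, where $\bar u_\e(x)=\int_{\partial D}K_0(x,y)U_\e(y)d\sigma(y)$. Both $u_\e$ and $\bar u_\e$ have uniformly bounded gradients near $E$. Hence $|u_\e(x_0)-\bar u_\e(x_0)|\le C(r+r^{-d-1}\e^{1/3})\le C\e^{\gamma_0}$.

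\smallskip
\textbf{Step 3. Proof of \eqref{bdry}.} Let $n=n(y)$ and $V(x)=v(x/\e,\,y\cdot n/\e)$. By convexity, $V$ solves the equation in \eqref{Dir} in all of $D$. For $z\in\partial D$ we have $0\le(z-y)\cdot n\le C|z-y|^2$. Since $v(\cdot,a)$ is bounded and Lipschitz by \eqref{sch}, this gives
\[
|V(z)-g(z/\e)|\le C\min\{1,|z-y|^2/\e\}.
\]
Let $x=y+\tau hn$ with $1\le\tau\le2$. Then $|z-y|\le2|x-z|$, and Theorem \ref{T-AL}(iii) yields
\[
|u_\e(x)-V(x)|\le Ch\int_{\partial D}\frac{\min\{1,|z-y|^2/\e\}}{|z-y|^d}\,d\sigma(z)\le Ch\e^{-1/2}=C\e^{1/6}.
\]
By Theorem \ref{T-rate}, $|V(x)-g^\infty(n)|\le C\rho_{n,2}(ch/\e)$. This proves \eqref{bdry}. The last assertion follows by dominated convergence.
\end{proof}

\subsection{A domain with one flat point}
For $j\ge1$ fix a smooth function $\zeta_j:\R\to[0,1]$ equal to $0$ on $(-\infty,\frac1{j+1}]$ and to $1$ on $[\frac1j,\infty)$. Let $\kappa_1=1/2$, and for $j\ge2$ choose $\kappa_j>0$ so small that
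\begin{equation}\label{kap}
\kappa_j\le\kappa_{j-1}^{\,j},\qquad\kappa_j\|\zeta_j\|_{C^j}\le2^{-j},\qquad\omega(\kappa_j^{-1/2})\le j^{-d}.
\end{equation}
Define $H$ by $H(0)=H'(0)=0$ and $H''=\sum_j\kappa_j\zeta_j$. Then $H$ is smooth and vanishes to infinite order at $0$. Moreover,
\begin{equation}\label{H}
H(r)\le\kappa_j\ \text{ for }0\le r\le1/j,\qquad H''(r)\ge\kappa_j\ \text{ for }r\ge1/j.
\end{equation}
We set
\[
D=\{x\in\R^d:\ H(|x|)<x_d\}.
\]
The function $H(|x|)-x_d$ is smooth and convex, tends to infinity with $|x|$, and takes negative values. Hence $D$ is a bounded convex $C^\infty$ domain, with $0\in\partial D$ and $n(0)=e_d$. At a point $y\in\partial D\setminus\{0\}$ the principal curvatures are at least
\begin{equation}\label{curv}
c\min\{H''(|y|),\,H'(|y|)/|y|\}>0.
\end{equation}
In particular the Gauss map is injective, and only countably many points have a rational normal.

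\begin{proof}[Proof of Theorem \ref{T-dom}]
Part b) follows from Proposition \ref{P-dom}, for any smooth $g$. We prove a).

\smallskip
\textbf{Step 1. Choice of $g$ and $D'$.} For smooth $Z$ vanishing on $\partial D$, the Green representation of $Z$ gives $\int_DK_0(x,0)^T\cL^{0*}Z\,dx=\mathcal B(0)\partial_nZ(0)$. The right side is non-zero for suitable $Z$, so $K_0(x_0,0)\neq0$ for some $x_0\in D$. Let $\be\in\R^m$ be a unit vector at which this matrix attains its operator norm. Then there is a closed ball $D'\subset D$ centred at $x_0$ such that
\begin{equation}\label{nondeg}
|K_0(x,0)\be'|\ge c>0\qquad\text{for }x\in D'\text{ and }|\be'-\be|\le\tfrac14.
\end{equation}
If $m=1$, then $K_0(\cdot,0)>0$ by Hopf's lemma, and \eqref{nondeg} holds on any compact set.

By Theorem \ref{T-AL}(ii), $|v|$ is at most $C$ times the harmonic extension of $|g|$ to the halfspace. For irrational $n$ the tail of this extension is $\int_{\T^d}|g|$, as one sees by approximating $|g|$ with trigonometric polynomials. Thus $|g^\infty(n)|\le C\int_{\T^d}|g|$, with $C$ depending only on $A$. We take $g(y)=\cos^{2N}(\pi y_d)\,\be$, with $N$ so large that
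\begin{equation}\label{small}
|g^\infty(n)|\le\tfrac14\qquad\text{for all irrational }n.
\end{equation}

\textbf{Step 2. Splitting of the boundary.} For small $\e$ define $j=j(\e)$ by $\kappa_{j+1}<\e^2\le\kappa_j$. Then $j\to\infty$ as $\e\to0$, and $j\le C\log(1/\e)$ by \eqref{kap}. We split $\partial D$ into
\[
\Gamma_1=\big\{|y|\le\tfrac1{j+2}\big\},\qquad\Gamma_2=\big\{\tfrac1{j+2}<|y|<\tfrac1{j-2}\big\},\qquad\Gamma_3=\big\{|y|\ge\tfrac1{j-2}\big\}.
\]
Here $\sigma(\Gamma_1)\ge cj^{1-d}$ and $\sigma(\Gamma_2)=o(j^{1-d})$. By \eqref{int}, uniformly for $x\in D'$,
\[
u_\e(x)-u_0(x)=\int_{\partial D}K_0(x,y)\big[U_\e(y)-g^\infty(n(y))\big]d\sigma(y)+o(j^{1-d}).
\]
The integrand is bounded, so $\Gamma_2$ contributes $o(j^{1-d})$.

\smallskip
\textbf{Step 3. The curved part.} Let $y\in\Gamma_3$. By \eqref{H}, $H''(|y|)\ge\kappa_{j-1}$ and
\[
H'(|y|)\ge\kappa_{j-1}\big(|y|-\tfrac1{j-1}\big)\ge\kappa_{j-1}|y|/j.
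\]
Also $\kappa_{j-1}\ge\kappa_j^{1/j}\ge\e^{2/j}$. By \eqref{curv}, the Gaussian curvature on $\Gamma_3$ is at least $\e^{o(1)}$. For $T>0$ we have
\[
\int_{\Ss^{d-1}}\rho_{n,2}(T)\,d\sigma(n)\le\sum_\xi|\xi|^{-2}\int_{\Ss^{d-1}}e^{-T|P_n\xi|}d\sigma(n)\le C\sum_\xi|\xi|^{-2}(T|\xi|)^{1-d}\le CT^{1-d}.
\]
We change variables by the Gauss map and use \eqref{bdry}. This shows that $\Gamma_3$ contributes at most $C\e^{1/6}+\e^{(d-1)/3-o(1)}$, which is $o(j^{1-d})$.

\smallskip
\textbf{Step 4. The flat part.} If $z\in\partial D$ and $|z|\le1/(j+1)$, then $0\le z_d=H(|z|)<\e^2$ by \eqref{H}. Hence $|g(z/\e)-\be|\le C\e$. All other points of $\partial D$ lie at distance at least $cj^{-2}$ from $\Gamma_1$. Theorem \ref{T-AL}(iii), applied to $u_\e-\be$, gives
\[
|U_\e(y)-\be|\le C(\e+hj^2)=o(1),\qquad y\in\Gamma_1.
\]
Let $\be'$ be the average of $\be-g^\infty(n(y))$ over $\Gamma_1$. Then $|\be'-\be|\le\frac14$ by \eqref{small}. Since $K_0$ is uniformly continuous on $D'\times\partial D$, we conclude that
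\[
u_\e(x)-u_0(x)=\sigma(\Gamma_1)\,K_0(x,0)\be'+o(j^{1-d}),\qquad x\in D'.
\]
By \eqref{nondeg} and \eqref{kap}, for all small $\e$ and all $x\in D'$,
\[
|u_\e(x)-u_0(x)|\ge cj^{1-d}\ge j^{-d}\ge\omega(\kappa_j^{-1/2})\ge\omega(1/\e).
\]
The theorem is proved.
\end{proof}

\subsection{Concluding comments}
The constant inside $\rho_{n,s}$ in \eqref{rate} has to depend on the operator, since already for constant coefficients the decay rate of a Fourier mode depends on $A$. We have not determined its best value. The doubling condition in Theorem \ref{T-slow} b) serves to absorb this constant. The upper bound uses the smoothness of $A$ through Lemma \ref{L-reg}, and we make no claim for rough coefficients. Finally, Theorem \ref{T-dom} concerns periodic oscillating coefficients, and does not include the non-periodic coefficients $A(x)$ of \cite[Theorem 1.3]{Al}.

\end{document}
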